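# Direct images with compact support by a universal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamacher extended the six operations on torsion étale sheaves to separated morphisms of finite expansion. The known proofs define $Rf_!$ by a compactification, then use a gluing theorem to remove the dependence on choices. We give a proof with no gluing theorem. We show that $Rf_!$ is the universal functor that maps to $Rf_*$ and commutes with base change. The composition isomorphisms, the cocycle condition and the compatibilities of base change and projection then follow as they do for an adjoint functor.

## 1. Statement and previous work

Fix a scheme $S$ and a torsion sheaf of rings $\mathscr A$ on $S_{\text{ét}}$, not necessarily commutative. All other schemes are quasi-compact and quasi-separated. As in [SGA4], we work in a fixed universe. For an $S$-scheme $X$, let $D(X)$ be the unbounded derived category of left $\mathscr A_X$-modules. All functors are derived, so we write $f_*,f_!,\otimes,\mathcal Hom$ without R or L.

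A ring map $R\to A$ is *of finite expansion* if $A$ is integral over a finitely generated $R$-subalgebra. A morphism of schemes is of finite expansion if all the induced maps between affine opens are. Let $(S)$ be the category of $S$-schemes with the separated morphisms of finite expansion. Call a morphism *complete* if it is separated and universally closed. Complete morphisms are of finite expansion, by Lemma 3.

Consider a commutative square $jp'=pj'$ in which $j\colon V\to Y$ and $j'\colon U\to X$ are open immersions and $p,p'$ are complete. Then $U$ is open and closed in $p^{-1}V$, so the natural map $p_*j'_!\to p_*j'_*=j_*p'_*$ is invertible over $V$. Hence the natural map $j_!p'_*\to j_*p'_*$ lifts uniquely to a map
$$d\colon j_!p'_*\to p_*j'_!.$$
This is Deligne's exchange map.

Let $\Lambda$ be a central subsheaf of rings of $\mathscr A$, for example $\mathscr A$ itself if it is commutative. Tensor products and $\mathcal Hom$ of one-sided $\mathscr A$-modules are regarded as $\Lambda$-modules.

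**Theorem 1** (Hamacher [Ha]).

**(1)** *There are triangulated functors $f_!\colon D(X)\to D(Y)$, for $f\colon X\to Y$ in $(S)$, and isomorphisms $c_{g,f}\colon(gf)_!\to g_!f_!$, with the following properties.*

- (i) $(c_{h,g}f_!)\circ c_{hg,f}=(h_!c_{g,f})\circ c_{h,gf}$.
- (ii) *On open immersions $f_!$ is extension by zero, and on complete morphisms it is $f_*$. In both cases $c$ is the usual transitivity isomorphism.*
- (iii) *For every square as above, $c_{p,j'}\circ c_{j,p'}^{-1}=d$.*

*Two such systems are related by a unique family of isomorphisms that respects $c$ and is the identity on open immersions and complete morphisms.*

**(2)** *Each $f_!$ has a right adjoint $f^!\colon D(Y)\to D(X)$, and the following hold.*

- (a) *Suppose the fibres of $f$ have dimension at most $r$. Then $f_!D^{[a,b]}\subset D^{[a,b+2r]}$, where $a,b$ may be infinite, and $f^!D^{\ge a}\subset D^{\ge a-2r}$. On $D^+$, the functor $f^!$ does not increase injective dimension.*
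- (b) *Let $g\colon Y'\to Y$ be any morphism, and let $f'\colon X'\to Y'$ and $g'\colon X'\to X$ be the projections from $X'=X\times_YY'$. Let $\mathscr B$ be a torsion sheaf of rings on $Y'$ and $L$ a complex of $(\mathscr B,\mathscr A_{Y'})$-bimodules. There is an isomorphism*
$$L\otimes_{\mathscr A}g^*f_!K\cong f'_!(f'^*L\otimes_{\mathscr A}g'^*K),$$
*natural in $K$ and $L$, and compatible with composition in $f$ and in $(g,L)$.*
- (c) *Let $f_1,f_2$ be morphisms of $(S)$ over an $S$-scheme $Z$. For complexes $K_1$ of right modules and $K_2$ of left modules,*
$$f_{1!}K_1\boxtimes f_{2!}K_2\cong(f_1\times_Zf_2)_!(K_1\boxtimes K_2).$$
- (d) *With the notation of* (b), *there are natural isomorphisms*
$$f_*\mathcal Hom_{\mathscr A}(K,f^!M)\cong\mathcal Hom_{\mathscr A}(f_!K,M),$$
$$g'_*\mathcal Hom_{\mathscr B}(f'^*L,f'^!N)\cong f^!g_*\mathcal Hom_{\mathscr B}(L,N).$$

Part (b) contains base change, the projection formula, the formula for stalks and independence of the coefficient ring. In [Ha], $f^!$ is defined on $D^+$ and (b)–(d) carry boundedness hypotheses. We do not need these restrictions.

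We also prove Hamacher's second theorem.

**Theorem 2** [Ha]. *Let $f\colon X\to Y$ be a morphism of separated $\mathbb C$-schemes of finite expansion. For $K\in D^+_{\rm tors}(X,\mathbb Z)$ there is a natural isomorphism $(f_!K)_{\rm an}\cong f_{{\rm an},!}K_{\rm an}$.*

### Previous proofs

The known proofs of Theorem 1 have three stages.

1. **Geometry.** One compactifies $f$ and proves base change for complete morphisms. Besides Nagata's theorem and proper base change, Hamacher uses Temkin's decomposition theorem, a new form of Zariski's main theorem, and Gabber's affine base change theorem. The lemmas of Merici–Rülling–Saito [MRS, §1] and the classical facts on integral morphisms make these three unnecessary.

2. **Coherence.** One shows that $d$ is invertible and compatible with pasting squares in both directions. One compares compactifications of a morphism to define $f_!$, of a pair of morphisms to define $c$, and of a triple to prove (i). Further comparisons show that (b) is independent of choices and compatible with both compositions. This is Deligne's gluing argument [SGA4, XVII, §3, 5.1.5–5.1.8, 5.2.3–5.2.5], to which Hamacher refers; see also [CD, §2.2]. Scholze's treatment [Sch, appendix to Lecture VII] uses the ∞-categorical gluing of Liu–Zheng and Mann. Cnossen–Lenz–Linskens [CLL] derive that gluing from a universal property of an $(\infty,2)$-category of spans, whose proof uses the contractibility of the category of compactifications. These ∞-categorical results give more structure than Theorem 1 asks for.

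3. **The adjoint.** Hamacher uses truncated modified flasque resolutions. Brown representability, as introduced into duality theory by Neeman [Ne], is shorter and is now standard.

The simplest proof I can assemble from the literature is therefore [MRS], followed by Deligne's gluing, followed by Brown representability.

### What is new

We replace the second stage by one universal property (Definition 5). It is immediate for complete morphisms, formally stable under composition, and proved for open immersions by a short diagonal argument (Lemma 6). To my knowledge this characterisation of $f_!$, and the construction based on it, are new.

The construction uses only that a compactification exists. Two compactifications are compared geometrically only for the uniqueness clause, where there is no coherence to check. We use ordinary derived categories, and we do not assume the theory of $f_!$ for morphisms of finite type. Stages 1 and 3 follow the known short routes and are proved here too.

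## 2. Classical inputs

The proof of Theorem 1 uses basic sheaf theory and the following results.

**(A) Approximation.** If $X\to Y$ is separated, then $X$ is a directed limit of separated $Y$-schemes of finite presentation, with affine transition maps [St, 09MV, 01ZH].

**(N) Nagata's theorem.** A separated morphism of finite type is an open immersion followed by a proper morphism [Co, Theorem 4.1].

**(P) Base change.** For $p$ proper or integral, the functors $R^ip_*$ on torsion sheaves commute with base change and direct sums. They vanish for $i>0$ if $p$ is integral, and for $i>2r$ if $p$ is proper with fibres of dimension at most $r$ [SGA4, VII 3.3, VIII 5.5–5.6, XII 5.1], [St, 04C2, 095U].

**(H) Truncation.** Let $\Psi$ be a left exact functor between Grothendieck abelian categories, with $R^i\Psi=0$ for $i>m$. Then $H^iR\Psi K=H^iR\Psi(\tau_{\ge i-m}\tau_{\le i}K)$ for every complex $K$ [St, 07K7].

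**(B) Brown representability.** A triangulated functor on the derived category of a Grothendieck abelian category has a right adjoint if it preserves direct sums [KS2, Theorem 14.3.1].

Finite expansion can be checked on one affine cover, and is stable under composition and base change. The only point needing an argument is locality on the source. Suppose $\sum a_ib_i=1$ in $A$ and each $A_{a_i}$ is integral over $R[E_i]$, with $E_i$ finite. Let $C\subset A$ be generated by the $a_i$, the $b_i$ and the numerators of the elements of the $E_i$. Each $A_{a_i}$ is integral over $C_{a_i}$, and the $a_i$ generate the unit ideal of $C$. So $A$ is integral over $C$.

**Lemma 3** (see [Ha], [MRS, §1]). *Let $f\colon X\to Y$ be separated, and either of finite expansion or universally closed.*

1. *We have $f=qh$, with $h\colon X\to X_1$ integral and surjective and $q$ separated of finite type. If $f$ is complete, then $q$ is proper.*
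2. *We have $f=pj$, with $j$ an open immersion and $p$ complete.*

*Proof.* Write $X=\lim X_\lambda$ as in (A). If $f$ is universally closed, then $X\to X_\lambda$ is affine and universally closed, hence integral.

If $f$ is of finite expansion, cover some $X_{\lambda_0}$ by finitely many affines, each mapping into an affine $\operatorname{Spec}R_i\subset Y$. Their preimages in $X$ are affine and integral over rings $R_i[E_i]$, with $E_i$ finite. All the $E_i$ are defined at some level $\lambda$, and then $X\to X_\lambda$ is integral.

In both cases let $X_1$ be the scheme-theoretic image of $X$ in $X_\lambda$. Then $h$ is surjective, so $q$ is universally closed if $f$ is. This proves 1.

By (N), $X_1$ is open in a proper $Y$-scheme $P$. The normalisation of $P$ in $X$ is integral over $P$, so it is complete over $Y$. Its part over $X_1$ is $X$, because $h$ is integral. This proves 2. ∎

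In particular, the fibre dimension of every morphism in $(S)$ is bounded.

**Lemma 4.** *If $p$ is complete, then $p_*\colon D(X)\to D(Y)$ commutes with base change and direct sums.*

*Proof.* By Lemma 3 we may assume that $p$ is proper or integral. Truncation commutes with pullback and sums. By (H), we may therefore check each cohomological degree on complexes concentrated in a fixed finite interval. Induction on its length reduces to sheaves, where (P) applies. ∎

## 3. The universal property

### Functors that commute with base change

Let $W$ and $Y$ be schemes over a scheme $B$, each carrying a torsion sheaf of rings. For a $B$-scheme $T$, give $W_T=W\times_BT$ and $Y_T$ the rings pulled back from $W$ and $Y$. We suppress the canonical identifications of iterated fibre products and iterated pullbacks.

A **$B$-functor** $F\colon W\rightsquigarrow Y$ consists of

- triangulated functors $F_T\colon D(W_T)\to D(Y_T)$, for all $B$-schemes $T$;
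- isomorphisms $t^*F_T\cong F_{T'}t^*$, for all $B$-morphisms $t\colon T'\to T$, compatible with identities and composition.

In other words, it is a cartesian functor of fibred categories. A morphism of $B$-functors is a family of natural transformations respecting these isomorphisms. We write $\operatorname{Hom}_B$ for the set of morphisms. All transformations here are required to commute with shifts.

$B$-functors can be composed. Given $X\to B$, we regard an $X$-functor as a $B$-functor by evaluating it on the schemes $X_T$, and likewise for morphisms.

For $f\colon X\to Y$, give $X$ the ring pulled back from $Y$. Then $f^*$ is a $Y$-functor. So is $j_!$ for an open immersion $j\colon X\to Y$. By Lemma 4, so is $p_*$ for a complete morphism $p\colon X\to Y$. The base change maps are defined by adjunction, so the units and counits are morphisms of $Y$-functors. For $B$-functors $F,G$ we therefore have
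$$\operatorname{Hom}_B(j_!G,F)=\operatorname{Hom}_B(G,j^*F),\qquad
\operatorname{Hom}_B(F,p_*G)=\operatorname{Hom}_B(p^*F,G).\tag{1}$$

**Definition 5.** Let $f\colon X\to Y$ be separated. A **shriek** of $f$ is a $Y$-functor $f_!\colon X\rightsquigarrow Y$, with a morphism of $Y$-functors $\varepsilon\colon f^*f_!\to\mathrm{id}$ called its *counit*, such that
$$\operatorname{Hom}_B(F,f_!G)\longrightarrow\operatorname{Hom}_B(f^*F,G),\qquad\beta\mapsto\varepsilon G\circ f^*\beta,\tag{U}$$
is bijective for

- every separated morphism $Y\to B$;
- every $X$-scheme $W$, with any torsion sheaf of rings;
- every $B$-functor $F\colon W\rightsquigarrow Y$ and every $X$-functor $G\colon W\rightsquigarrow X$.

This is weaker than saying that $f_!$ is right adjoint to $f^*$, because $G$ must commute with base change over $X$.

The case $B=Y$, $W=X$, $G=\mathrm{id}$ says that $(f_!,\varepsilon)$ is terminal among $Y$-functors $F$ with a morphism $f^*F\to\mathrm{id}$. In this sense $f_!$ is the universal functor that maps to $f_*$ and commutes with base change. Terminal objects are unique, which gives:

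> **Rigidity.** Between two shrieks of $f$ there is exactly one morphism of $Y$-functors respecting the counits, and it is an isomorphism.

The extra parameters in (U) serve to make the notion stable under composition.

**Lemma 6.** *For an open immersion $j\colon X\to Y$, extension by zero, with the canonical isomorphism $j^*j_!\to\mathrm{id}$, is a shriek of $j$.*

*Proof.* Fix $B,W,F,G$ as in Definition 5. Put $H=j_!G$, which is a $Y$-functor. Put $F_0=j_!j^*F$, and let $u\colon F_0\to F$ be the adjunction map. By (1), $\operatorname{Hom}_B(F_0,H)=\operatorname{Hom}_B(j^*F,G)$. So we must show that
$$\operatorname{Hom}_B(F,H)\to\operatorname{Hom}_B(F_0,H),\qquad\beta\mapsto\beta u,\tag{2}$$
is bijective.

Products below are over $B$ and carry the ring of the first factor. Let $\pi$ denote first projections. Let $\delta\colon Y\to Y\times Y$ be the diagonal and $\gamma\colon W\to W\times Y$ the graph of $W\to X\to Y$. Since $Y\to B$ is separated, $\gamma$ is a closed immersion. In particular $\gamma_*$ is a $B$-functor.

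For any $B$-functor $E\colon W\rightsquigarrow Y$, define a $B$-functor $E'\colon W\times Y\rightsquigarrow Y\times Y$ by $E'_T=E_{Y_T}$. Base change along $Y_T\to T$ gives an isomorphism of $B$-functors $\pi^*E\cong E'\pi^*$. Set
$$E^\sharp=\delta^*E'\gamma_*.$$
Since $\pi\delta=\mathrm{id}$ and $\pi\gamma=\mathrm{id}$, the unit $\mathrm{id}\to\gamma_*\gamma^*$ gives a morphism of $B$-functors
$$\eta_E\colon E=\delta^*\pi^*E\cong\delta^*E'\pi^*\longrightarrow\delta^*E'\gamma_*\gamma^*\pi^*=E^\sharp.$$
Both $E^\sharp$ and $\eta_E$ are natural in $E$. We need two facts.

*First, $\eta_H$ is invertible.* Regard $Y\times Y_T$ as a $Y$-scheme by its first projection. Then $\delta_T\colon Y_T\to Y\times Y_T$ is a $Y$-morphism, and its base change along $W\to Y$ is $\gamma_T$. As $H$ is a $Y$-functor, we get $\delta^*H'\cong H\gamma^*$. And $\gamma^*$ inverts the unit $\mathrm{id}\to\gamma_*\gamma^*$, because $\gamma$ is a closed immersion.

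*Second, $u^\sharp$ is invertible.* Over $X_T$ this holds because $u'$ is invertible over $X\times Y_T$. Let $Z=Y_T\setminus X_T$, with its reduced structure, and let $K\in D(W_T)$. Since $W$ maps into $X$, the complex $\gamma_*K$ vanishes on $W\times Z$. For any $B$-functor $E$, base change along $Z\to Y_T$ gives
$$(E_{Y_T}\gamma_*K)|_{Y\times Z}\cong E_Z(0)=0.$$
As $\delta_T(Z)\subset Y\times Z$, the complex $E^\sharp_TK$ vanishes on $Z$. This applies to both the source and the target of $u^\sharp$.

Now define a map in the direction opposite to (2):
$$\sigma(\alpha)=\eta_H^{-1}\circ\alpha^\sharp\circ(u^\sharp)^{-1}\circ\eta_F.$$
Naturality of $\eta$ gives
$$\sigma(\beta u)=\eta_H^{-1}\beta^\sharp\eta_F=\beta,\qquad
\sigma(\alpha)u=\eta_H^{-1}\alpha^\sharp\eta_{F_0}=\alpha.$$
So (2) is bijective. ∎

The idea comes from viewing functors as kernels [LZ], [Sch]: a $B$-functor resembles a kernel on $W\times Y$, and $\sharp$ restricts that kernel to the graph. Similar uses of the diagonal compare $f_!$ with $f_*$ in a formalism that has already been constructed [Sch, Lecture VI], [DK].

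**Proposition 7.** *If $f_!$ and $g_!$ are shrieks of $f\colon X\to Y$ and $g\colon Y\to Z$, then $g_!f_!$, with counit $\varepsilon_f\circ f^*\varepsilon_gf_!$, is a shriek of $gf$. Every morphism of $(S)$ has a shriek.*

*Proof.* If $Z\to B$ is separated, so is $Y\to B$. If $G$ is an $X$-functor, then $f_!G$ is a $Y$-functor. Hence
$$\operatorname{Hom}_B(F,g_!f_!G)=\operatorname{Hom}_B(g^*F,f_!G)=\operatorname{Hom}_B(f^*g^*F,G).$$
This proves the first assertion. For complete $p$, the functor $p_*$ with its usual counit is a shriek, by (1). So if $f=pj$ as in Lemma 3, then $p_*j_!$ is a shriek of $f$, by Lemma 6. ∎

## 4. Proof of Theorem 1(1)

**Existence.** Choose a shriek for each $f$, taking the standard ones for open immersions and complete morphisms. For an open and closed immersion the two standard ones agree, under the usual identification $j_!=j_*$. Let $c_{g,f}\colon(gf)_!\to g_!f_!$ be the isomorphism given by Proposition 7 and rigidity. The data of the theorem are the components at $T$ equal to the target scheme.

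(i) Both sides are morphisms between shrieks of $hgf$ that respect the counits. They agree by rigidity.

(ii) The usual transitivity isomorphisms are characterised by respecting the counits $p^*p_*\to\mathrm{id}$, respectively $j^*j_!\to\mathrm{id}$.

(iii) The isomorphism $c_{p,j'}c_{j,p'}^{-1}$ respects the counits. By adjunction, it respects the natural maps to $j_*p'_*=p_*j'_*$. This is the property defining $d$.

**Uniqueness.** This is the easy half of Deligne's argument. Take two systems satisfying (i)–(iii). A *word* for $f$ is a factorisation $w=(f_1,\dots,f_n)$ of $f$ into open immersions and complete morphisms. Each system identifies its functor for $f$ with $f_{1!}\cdots f_{n!}$. This gives an isomorphism $\theta_w$ between the two functors for $f$. By (i)–(iii), $\theta_w$ is unchanged by two moves:

- composing two adjacent letters of the same type, which includes deleting an identity;
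- replacing $(j,p')$ by $(p,j')$, where $jp'=pj'$.

By Lemma 3, the second move lets us bring all complete letters to the left. So every word is equivalent to one of the form $(p,j)$.

Let $(p_1,j_1)$ and $(p_2,j_2)$ be two such words, passing through $P_1$ and $P_2$. Factor the immersion $X\to P_1\times_YP_2$ as $qj$ by Lemma 3, and put $q_i=\mathrm{pr}_i\,q$. Then
$$(p_i,j_i)\sim(p_i,j_i,\mathrm{id})\sim(p_i,q_i,j)\sim(p_iq_i,j),$$
and $p_1q_1=p_2q_2$. Thus $\theta_w$ depends only on $f$.

The resulting family is the identity on one-letter words, and it respects $c$ by concatenation of words. Any family with these two properties must be given by the $\theta_w$. ∎

In particular, for $f$ of finite type, $f_!$ is the classical functor.

## 5. Proof of Theorem 1(2)

The functor $f_!\cong p_*j_!$ preserves direct sums by Lemma 4. By (B), it has a right adjoint $f^!$.

**Base change.** Restrict the $Y$-functor $f_!$ and its counit to schemes $T$ over $Y'$. The result is a shriek of $f'$, since $p_*j_!$ restricts to $p'_*j'_!$, where $p',j'$ now denote the base changes of $p,j$. Rigidity identifies it with $f'_!$. The structure isomorphism of $f_!$ along $g$ therefore reads
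$$g^*f_!\cong f'_!g'^*.\tag{3}$$

Structure isomorphisms are transitive in $g$. They commute with $c$, since $c$ is by construction compatible with base change. The identifications just made respect further restriction and $c$, by rigidity. So (3) is compatible with both compositions.

**Projection.** Let $\mathscr B$ be a torsion sheaf of rings on $Y$, and let $\Phi\colon(Y,\mathscr A)\rightsquigarrow(Y,\mathscr B)$ be a $Y$-functor. Its restriction to $X$-schemes is an $X$-functor, also written $\Phi$, and $f^*\Phi\cong\Phi f^*$. Apply (U) for the ring $\mathscr B$, with
$$B=Y,\qquad W=(X,\mathscr A_X),\qquad F=\Phi f_!,\qquad G=\Phi.$$
We obtain a unique morphism of $Y$-functors
$$\rho_f\colon\Phi f_!\to f_!\Phi\qquad\text{such that}\qquad\varepsilon\Phi\circ f^*\rho_f=\Phi\varepsilon.\tag{4}$$

By uniqueness, $\rho$ is natural in $\Phi$ and compatible with base change, with composition of the functors $\Phi$, and with composition in $f$. For example, if $f=f_1f_2$, then $f_{1!}\rho_{f_2}\circ\rho_{f_1}f_{2!}$ satisfies (4) for the composite counit, so it equals $\rho_f$.

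Now let $\Phi=L\otimes_{\mathscr A}-$, for a complex $L$ of bimodules on $Y$. We claim that $\rho_f$ is invertible. By composition, there are two cases.

If $f$ is an open immersion, then $\rho_f$ is invertible over $X$ by (4), and both sides vanish elsewhere.

If $f$ is complete, then (4) says that $\rho_f$ is the usual projection map
$$L\otimes_{\mathscr A}f_*K\to f_*(f^*L\otimes_{\mathscr A}K).$$
It commutes with base change, so we may assume that $Y$ is a geometric point. Then $\mathscr A$ is a ring. To test invertibility we may forget the $\mathscr B$-action and let $L$ range over $D(\mathscr A^{\rm op})$. Both sides are triangulated in $L$ and preserve direct sums, by Lemma 4. The map is invertible for the generator $L=\mathscr A$, hence for every $L$.

Combining (3) with $\rho_{f'}$ proves **(b)**.

**Proof of (a).** For the bound on $f_!$, we may assume by (3) that $Y$ is a geometric point. Take $h\colon X\to X_1$ as in Lemma 3. Going up gives $\dim X_1\le r$. By (N), there is a dense open immersion $j\colon X_1\to P$ with $p\colon P\to Y$ proper, and $\dim P\le r$. Now $f_!\cong p_*j_!h_*$, and $j_!$ and $h_*$ are exact. So (P) and (H) give the bound.

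If $M\in D^{\ge a}$ and $K\in D^{<a-2r}$, then $\operatorname{Hom}(K,f^!M)=\operatorname{Hom}(f_!K,M)=0$. Hence $f^!M\in D^{\ge a-2r}$.

Suppose $M\in D^+$ has injective dimension at most $m$. For every sheaf $\mathcal F$ we have $f_!\mathcal F\in D^{[0,2r]}$, so
$$\operatorname{Ext}^i(\mathcal F,f^!M)=\operatorname{Ext}^i(f_!\mathcal F,M)=0\qquad(i>m).$$

**Proof of (c).** Write $f_1\times f_2=(f_1\times1)(1\times f_2)$. Applying (b) for $\mathscr A$ and then for $\mathscr A^{\rm op}$ gives
$$(f_1\times f_2)_!(K_1\boxtimes K_2)\cong(f_1\times1)_!(K_1\boxtimes f_{2!}K_2)\cong f_{1!}K_1\boxtimes f_{2!}K_2.$$

**Proof of (d).** The second formula follows by taking right adjoints of both sides of (b), as functors of $K$.

For the first, represent $Q\in D(Y,\Lambda)$ by a K-flat complex and apply (b) with $g=\mathrm{id}$ and $L=Q\otimes_\Lambda\mathscr A$. This gives
$$Q\otimes_\Lambda f_!K\cong f_!(f^*Q\otimes_\Lambda K),$$
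naturally in $Q$. Take right adjoints of both sides as functors of $Q$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By (P) and Lemma 3, base change for complete morphisms also holds on $D^+_{\rm tors}(-,\mathbb Z)$. So Sections 3 and 4 apply unchanged to these categories, and $f_!=p_*j_!$ there too.

We use two further classical inputs. The first is Artin's theorem that a torsion sheaf on a proper $\mathbb C$-scheme has the same étale and analytic cohomology [SGA4, XVI 4.1]. The second is that, on locally compact Hausdorff spaces, $f_!$ is compatible with composition and base change, and equals $f_*$ for proper maps [KS1, §§2.5–2.6].

Recall that $(\operatorname{Spec}A)_{\rm an}$ is the closed subspace of the product $\mathbb C^A$ formed by the $\mathbb C$-algebra homomorphisms. In general $X_{\rm an}$ is glued from these spaces. The construction preserves fibre products, open immersions and closed immersions. It takes étale maps to local homeomorphisms, since they are locally base changes of étale maps between $\mathbb C$-schemes of finite type. This defines the pullback $K\mapsto K_{\rm an}$. It preserves stalks at complex points, so it commutes with extension by zero.

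**Step 1: if $P$ is complete over $\mathbb C$, then $P_{\rm an}$ is compact Hausdorff.** It is Hausdorff because its diagonal is closed. By Lemma 3, take an integral map $P\to P_1$ with $P_1$ proper. The compact space $P_{1,\rm an}$ is a finite union of compact sets $C$, each contained in an affine open. Let $\operatorname{Spec}A$ be the preimage of that open in $P$.

Every $a\in A$ satisfies a monic equation whose coefficients are bounded on $C$, so $a$ is bounded over $C$. The preimage of $C$ is thus closed in a product of closed discs. It is compact by Tychonoff's theorem.

**Step 2: complete morphisms become proper.** Let $X$ be separated of finite expansion over $\mathbb C$. By Lemma 3 it is open in a complete $\mathbb C$-scheme $P$, so $X_{\rm an}$ is locally compact Hausdorff. If $p\colon X\to Y$ is complete, the immersion $X\to P\times Y$ is closed. Since $P_{\rm an}$ is compact, $p_{\rm an}$ is proper.

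**Step 3: for complete $p$, the natural map $(p_*K)_{\rm an}\to p_{{\rm an},*}K_{\rm an}$ is invertible.** By Lemma 3 we may assume that $p$ is proper or integral. By base change on both sides, we may assume $Y=\operatorname{Spec}\mathbb C$.

The proper case is Artin's theorem, extended to $D^+$ by the hypercohomology spectral sequence. In the integral case, $X$ is a limit of finite $\mathbb C$-schemes. Then $X_{\rm an}$ is the underlying space of $X$, and every étale map to $X$ is a local isomorphism. So the two categories of sheaves coincide, and so does their cohomology.

Finally, write $f=pj$ by Lemma 3. Then
$$(f_!K)_{\rm an}\cong(p_*j_!K)_{\rm an}\cong p_{{\rm an},*}\,j_{{\rm an},!}K_{\rm an}\cong f_{{\rm an},!}K_{\rm an}.$$

This isomorphism does not depend on the factorisation. Indeed, the comparison maps are transitive for letters of the same type. They also respect $d$, which on both sides is defined as a unique lift. So they are invariant under the two moves of Section 4. ∎
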